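\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\cu}{\mathrm{cup}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\setcounter{tocdepth}{1}

\title{Rigidity of $(\g,\theta)$ actions: a short proof and two exceptions}
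\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis's rigidity theorem states that a $(\g,\theta)$ action carries an action of a quiver Hecke algebra, modulo transient maps. We give a short proof, with no transient maps, for every Dynkin diagram other than a single vertex or a cycle of length at least five. For these two families we show that the statement is false. For $\fsl_n$ we assume that $n$ is invertible in the base field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A categorical action of a Kac-Moody algebra $\g$ has functors $\E_i,\F_i$ which satisfy the relations of $U_q(\g)$ up to isomorphism. The theory of Chuang-Rouquier and Khovanov-Lauda \cite{CR,R,KL} also needs an action of a quiver Hecke (KLR) algebra on words in the $\E_i$. In examples the isomorphisms are often easy to find and the algebra action is not.

Cautis \cite{C} proposed to derive the second from the first, using only some degree two endomorphisms $\theta$ of the identity functors. His main result \cite[Theorem 2.2]{C} states that such a $(\g,\theta)$ action carries a quiver Hecke action modulo certain ``transient'' maps, and that for $\g=\fsl_n$ no quotient is needed. We give a much shorter proof. We also show that the statement needs two exceptions.

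\subsection{Main results}

We use exactly the axioms of \cite{C}. They are recalled in section \ref{sec:def}.

\begin{Theorem}\label{thm:main}
Let $\K$ be a $(\g,\theta)$ action over a field $\kk$, with Dynkin diagram $\Gamma$. If $\g=\fsl_n$, assume $n\neq0$ in $\kk$.
\begin{enumerate}
\item If $\Gamma$ is neither a single vertex nor a cycle of length at least five, then $\K$ itself carries an action of a quiver Hecke algebra.
\item If $\Gamma$ is a single vertex, the same holds if and only if every $\E\E\one_\lam$ has the form $M\la1\ra\oplus M\la-1\ra$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:false}
Let $\kk$ have characteristic zero, and let $\Gamma$ be a single vertex or a cycle of length at least five. There is a $(\g,\theta)$ action which carries no quiver Hecke action, even modulo transient maps.
\end{Theorem}

So \cite[Theorem 2.2]{C} cannot be proved as printed. In characteristic zero we prove it, in a stronger form, for every diagram for which it is true.

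\begin{Remark}
We do not treat $\fsl_n$ when the characteristic divides $n$, nor long cycles in positive characteristic. The argument for $\fsl_n$ in \cite[section 12]{C} also needs $n\neq 0$, since it chooses a basis of $Y_\kk$ dual to the simple roots.
\end{Remark}

An action satisfying the conclusion of Theorem \ref{thm:main} is a $Q$-strong 2-representation in the sense of \cite{CL}. Hence \cite[Theorem 1.1]{CL} gives the following.

\begin{Corollary}
Such an action extends to a 2-representation of the Khovanov-Lauda 2-category.
\end{Corollary}

\subsection{Earlier work}

The only earlier proof we know is that of \cite{C}, which extends the $\fsl_2$ argument of \cite{CKL}. We quote none of its lemmas, but we borrow several of its ideas. These are the computation of $\Hom$ spaces by adjunction, the functional $T\gamma T$ and the test for its nonvanishing, the idempotents $T_{iji}$ and $T'_{iji}$, sliding $\theta$ outwards from a middle weight, and rescaling by means of four strands. Our calculations with bubbles follow \cite{L,CL}. The derivation in the second counterexample is the operator $\mathbf z$ of Elias and Qi \cite{EQ}.

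Three observations shorten the proof.
\begin{itemize}
\item Axiom (viii) is very restrictive. Apart from long cycles, it leaves only type A and actions in which all dots can be taken to be zero. Our proof depends on this axiom.
\item As is well known, integrability implies the Serre relation in the Grothendieck group. This already splits $\E_i\E_i$, so we can begin with the Serre relation instead of working towards it.
\item Only one dot has to be constructed. The others are differences of bubbles, and they fix most of the scalars.
\end{itemize}
The first counterexample contradicts the case $\lam_i=0$ of \cite[Corollary 4.6]{C}. The second shows that the rescaling of $\theta$ before \cite[Lemma 7.2]{C} cannot always be achieved.

\section{$(\g,\theta)$ actions}\label{sec:def}

\subsection{Notation}

Let $\Gamma$ be a finite connected graph without loops or multiple edges. We call its vertices $i\in I$ \emph{colours}. Let $X$ be the weight lattice, $Y$ the root lattice, $Y_\kk=Y\otimes\kk$ and $\lam_i=\la\lam,\al_i\ra$. The simple roots are linearly independent. We write $\Hom^d(A,B)=\Hom(A,B\la d\ra)$, and $[r]A$ for $A\la r-1\ra\oplus A\la r-3\ra\oplus\dots\oplus A\la1-r\ra$. Shifts are usually suppressed.

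\subsection{Definition}

A $(\g,\theta)$ action is a graded, additive, $\kk$-linear, idempotent complete 2-category $\K$ with objects $\lam\in X$. It has 1-morphisms $\E_i\colon\lam\to\lam+\al_i$ and $\F_i\colon\lam+\al_i\to\lam$, and linear maps $Y_\kk\to B_\lam:=\End^2(\one_\lam)$. Let $P=\{\lam:\one_\lam\neq0\}$. The axioms are as follows.
\begin{enumerate}
\item[(i)] All $\Hom$ spaces are finite dimensional, $\End^d(\one_\lam)=0$ for $d<0$, and $\End^0(\one_\lam)=\kk$ for $\lam\in P$.
\item[(ii)] $\E_i\one_\lam$ has right adjoint $\F_i\la\lam_i+1\ra$ and left adjoint $\F_i\la-\lam_i-1\ra$.
\item[(iii)] $\E_i\F_i\one_\lam\cong\F_i\E_i\one_\lam\oplus[\lam_i]\one_\lam$ if $\lam_i\ge0$, and $\F_i\E_i\one_\lam\cong\E_i\F_i\one_\lam\oplus[-\lam_i]\one_\lam$ if $\lam_i\le0$.
\item[(iv)] $\E_i\F_j\cong\F_j\E_i$ for $i\neq j$.
\item[(v)] For $\lam_i\ge0$, an element $\theta\in Y_\kk$ placed in the middle of $\E_i\one_\lam\F_i$ has rank $\lam_i+1$ on the $\lam_i+2$ summands $\one_{\lam+\al_i}$ if $\la\theta,\al_i\ra\neq0$, and rank $0$ otherwise. The same holds for $\F_i\one_\lam\E_i$ when $\lam_i\le0$.
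\item[(vi)] Strings in $P$ in the direction $\al_i$, or $\al_i+\al_j$ with $i,j$ adjacent, are finite.
\item[(vii)] If $\delta$ is the sum of the simple roots of a triangle or square in $\Gamma$ and $\lam\in P$, then $\la\lam,\delta\ra>0$ and $\lam+r\delta\notin P$ for $r\gg0$.
\item[(viii)] If $i\neq j$ and $\lam+\al_i,\lam+\al_j\in P$, then $\lam,\lam+\al_i+\al_j\in P$.
\end{enumerate}

\subsection{The quiver Hecke algebra action}

Such an action consists of dots $x\in\End^2(\E_i)$ and crossings $T_{ij}\in\Hom^{-\la\al_i,\al_j\ra}(\E_i\E_j,\E_j\E_i)$. We number the factors of a word from the left, and write $x_a$ for the dot on factor $a$ and $T_a$ for the crossing of factors $a,a+1$. Put $Q_{ij}=T_{ji}T_{ij}$. On $\E_i\E_j\E_k$ put $T_{ijk}=T_1T_2T_1$ and $T'_{ijk}=T_2T_1T_2$. The relations, for scalars $t_{ij}\in\kk^\times$, are as follows.
\begin{enumerate}
\item[(R1)] On $\E_i\E_i$ we have $T^2=0$ and $Tx_1-x_2T=x_1T-Tx_2=1$.
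\item[(R2)] For $i\neq j$ we have $T_{ij}x_1=x_2T_{ij}$ and $T_{ij}x_2=x_1T_{ij}$.
\item[(R3)] For $i\ne j$, $Q_{ij}=t_{ij}x_1+t_{ji}x_2$ if $i,j$ are adjacent, and $Q_{ij}=t_{ij}$ if not.
\item[(R4)] $T_{ijk}-T'_{ijk}$ equals $t_{ij}$ if $i=k$ is adjacent to $j$, and $0$ otherwise.
\end{enumerate}
We will obtain them with all $t_{ij}=1$. An element $\gamma\in B_\lam$ is \emph{transient} if $T_{ii}\gamma T_{ii}=0$ on $\E_i\one_\lam\E_i$ for all $i$. Transient maps play no role until section \ref{sec:false}.

\subsection{Outline of proof}

Step \#0 determines $P$. Step \#1 constructs the crossings and proves the relations among them up to scalars. Step \#2 concerns a single colour. Step \#3 constructs the dot at one end of $\Gamma$, and Step \#4 passes from each dot to the next. Step \#5 fixes the remaining scalars. The dimension counts are in the appendix.

\section{Step \#0 -- The set of weights}

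We may assume that $P$ lies in one coset of $Y$. An \emph{edge} of colour $i$ is a pair $\lam,\lam+\al_i$ in $P$. Squares and cubes are spanned by edges of distinct colours and have all their vertices in $P$. We call $\lam\in P$ \emph{$i$-interior} if $\lam\pm\al_i\in P$.

We use two symmetries of the axioms other than (vii). The \emph{mirror} reverses the composition of 1-morphisms and negates weights. The \emph{flip} reverses the composition of 2-morphisms.

By (i), $\K$ is Krull-Schmidt, so an identity with nonnegative coefficients in the split Grothendieck group is an isomorphism. For one colour and $r=\lam_i$, axiom (iii) gives the usual identities
\begin{align}
\E^s\F\one_\lam&=\F\E^s+[s][r+s-1]\,\E^{s-1},\label{eq:EsF}\\
\E^s\F^s\one_\lam&=\sum_t{r\brack t}\Bigl(\frac{[s]!}{[s-t]!}\Bigr)^2\F^{s-t}\E^{s-t}\qquad(r\ge0).\label{eq:EsFs}
\end{align}
If $\lam_i\ge s$, then $\one_\lam$ is a summand of $\E_i^s\F_i^s\one_\lam$. So the maps $f\mapsto\F_i^s\one_\lam f$ and $f\mapsto f\one_\lam\E_i^s$ are injective on 2-morphisms. We say that these strands attach \emph{faithfully} at $\lam$. The mirror statement holds for $\lam_i\le-s$.

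\begin{Lemma}\label{lem:nonzero}
For $k\neq i$, $\E_i^s\one_\lam\F_k$ is nonzero if and only if $\lam+a\al_i+b\al_k\in P$ for $0\le a\le s$ and $0\le b\le1$. Likewise $\E_i^s\one_\lam\neq0$ if and only if all its weights lie in $P$.
\end{Lemma}
\begin{proof}
Necessity follows from (iv). One copy of $\E_i$ or $\F_i$ along an edge is nonzero, since it attaches faithfully at one end. Now use induction on $s$ and \eqref{eq:EsF}. If $\lam_i\le-s$, then $\F_i\E_i^s\one_\lam$ contains $\E_i^{s-1}$. Otherwise $\E_i^s\one_\lam\F_i$ and $\E_i^s\one_{\lam+\al_k}\F_i$ both contain $\E_i^{s-1}$.
\end{proof}

\begin{Proposition}\label{prop:support}
One of the following holds.
\begin{enumerate}
\item[(a)] $|\lam_i|\le1$ for all $\lam\in P$ and $i\in I$.
\item[(b)] $\g=\fsl_n$, and in coordinates with $\al_i=e_i-e_{i+1}$ the set $P$ is a box $\{(l_1,\dots,l_n):0\le l_a\le m,\ \sum l_a=N\}$.
\item[(c)] $\Gamma$ is a cycle of length at least five.
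\end{enumerate}
\end{Proposition}
\begin{proof}
By \eqref{eq:EsFs}, $P$ contains the whole string from $\lam$ to $s_i\lam$ whenever it contains $\lam$. So $P$ is Weyl invariant, and for $w$ in the Weyl group and $i\ne j$, (viii) gives
\begin{equation}\label{eq:conj}
\nu,\ \nu+w(\al_i-\al_j)\in P\ \Longrightarrow\ \nu+w\al_i\in P.
\end{equation}
Let $J$ be a connected subdiagram of finite type, and let $P_J$ be a nonempty intersection of $P$ with a coset of its root lattice. With each dominant weight, $P_J$ contains all weights of the corresponding simple module \cite[section 13.4]{H}. Hence $P_J$ is connected by edges. It is finite, since otherwise it would be the whole coset, against (vi). By (viii) and the diamond lemma it has a unique maximal element $\Lambda$. So $P_J$ is the set of weights of $V(\Lambda)$.

Suppose (a) fails. All simple roots are conjugate, so for each $i$ some $\lam\in P$ has $\lam_i\ge2$.

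\emph{There is no subdiagram $D_4$.} Call its centre $0$ and its leaves $a,b,c$, and choose $P_J$ with $\Lambda$ neither zero nor minuscule. After renaming the leaves, either $\Lambda_0\ge1$, or $\Lambda_b,\Lambda_c\ge1$, or $\Lambda_b\ge2$. Let $\mu$ be $\Lambda-\al_0$, $\Lambda$ or $\Lambda-\al_b-\al_0$ respectively. Then $\mu-\al_b$ and $\mu-\al_c$ lie in $P$. The element $w=s_as_0$ fixes $\al_b-\al_c$, so \eqref{eq:conj} gives $\mu+\al_0+\al_a\in P$. This weight is not below $\Lambda$, a contradiction.

\emph{There is no triangle, and no square without diagonals.} Let $i,j$ be adjacent vertices of one, and take $\lam\in P$ with $\lam_i\ge2$. If $\lam_j\ge0$, then $P$ contains $\lam-2\al_i$ and $\lam-\al_i-\al_j$. If $\lam_j<0$, it contains $\lam-\al_i+\al_j$ and $\lam$. So $\nu,\nu+\al_i-\al_j\in P$ for some $\nu$. With $\beta=\al_i+\al_j$, the element $s_\beta s_{\delta-\beta}$ adds $\delta$ to both $\al_i$ and $\al_j$. So \eqref{eq:conj} gives $\nu+\al_i+r\delta\in P$ for all $r$, against (vii).

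Thus $\Gamma$ is a path or a cycle of length at least five. For a path, suppose $\Lambda$ has four entries $p>u\ge v>p'$. On these four coordinates $P$ contains $(p-1,u+1,v,p')$ and $(p,u,v-1,p'+1)$. By \eqref{eq:conj} it contains $(p,u+1,v-1,p')$, which is longer than $\Lambda$. This is impossible. So $\Lambda=(m,\dots,m,u,0,\dots,0)$ up to a shift, and its weights form a box.
\end{proof}

Until section \ref{sec:false} we are in case (a) or (b). In both cases the $\lam_i$ are bounded on $P$, and the colours of any cube span a union of paths. In case (a) no two colours of a cube are adjacent.

\section{Step \#1 -- Crossings and the Serre relation}

\subsection{Crossings and traces}

By adjunction,
$$\Hom^0(\E_j\F_i,\F_i\E_j)\cong\Hom^{-\la\al_i,\al_j\ra}(\E_i\E_j,\E_j\E_i)\cong\Hom^0(\F_j\E_i,\E_i\F_j).$$
By Lemma \ref{lem:dim} these spaces have dimension at most one. Let $T_{ij}$ span the middle one, and let $v$ and $u$ be its mates on the left and right. Axioms (iii) and (iv) exhibit elements of the outer spaces. So $u$ and $v$ are isomorphisms if $i\neq j$. If $i=j$ and $T_{ii}$ acts on $\E_i\one_\lam\E_i$ with $\lam_i\ge0$, then $vu$ is a nonzero scalar on $\F_i\E_i\one_\lam$. In particular $T_{ij}$ is nonzero exactly on squares, and $T_{ii}$ exactly at interior weights. Also $T_{ii}^2=0$ for degree reasons.

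If $i\ne j$ are not adjacent, then $\E_i\E_j\cong\E_j\E_i$ by Lemma \ref{lem:K0}. So $T_{ij}$ is invertible, and we scale it so that $Q_{ij}=1$.

Let $\cu\colon\one_\lam\to\E_i\F_i\one_\lam$ and $\cp\colon\E_i\F_i\one_\lam\to\one_\lam$ be the adjunction maps. Each spans its $\Hom$ space, so for $\lam_i\ge1$ they are the inclusion and the projection of the two extreme summands $\one_\lam$. Writing $I$ for an identity map, the definition of mates gives
\begin{equation}\label{eq:fork}
(I\,\cp)(TI)=(\cp\,I)(Iv),\qquad(TI)(I\,\cu)=(Iu)(\cu\,I).
\end{equation}
For an endomorphism $f$ of $A\one_\lam\E_i$ let $\tr f=(I\,\cp)(fI)(I\,\cu)$. This is an endomorphism of $A$ of degree $\deg f+2-2\lam_i$. If $\phi$ is an endomorphism of $A\E_i$, then \eqref{eq:fork} gives
\begin{equation}\label{eq:trace}
\tr\bigl((IT_{ij})(\phi I)(IT_{ji})\bigr)=\kappa\,(\tr\phi)I\quad\text{on }A\E_j,
\end{equation}
where $\kappa=vu$ is a nonzero scalar. This holds on any square, and for $j=i$ at any interior weight with $\lam_i\ge0$. Finally, (v) implies that for $\theta\in Y_\kk$, acting on $\E_i\one_\lam\ne0$ with $r=\lam_i\ge0$,
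\begin{equation}\label{eq:theta}
\tr(\theta^{r+1})\neq0\iff\la\theta,\al_i\ra\neq0.
\end{equation}

\subsection{The Serre relation}

\begin{Lemma}\label{lem:split}
If $i,j$ are adjacent, then $\E_i\E_j\E_i\cong M\oplus M'$ with $\E_i^2\E_j\cong[2]M$ and $\E_j\E_i^2\cong[2]M'$. The endomorphisms of $\E_i\E_j\E_i$ of degree at most zero are spanned by the two projections.
\end{Lemma}
\begin{proof}
By Lemma \ref{lem:K0}, $[2]\E_i\E_j\E_i\cong\E_i^2\E_j\oplus\E_j\E_i^2$. By Lemma \ref{lem:dim} there are no maps of negative degree between the two summands on the right, in either direction. So all shifts of an indecomposable summand of $\E_i\E_j\E_i$ which occur on the right occur in the same summand. This gives $M$ and $M'$. The last claim is Lemma \ref{lem:count}(d).
\end{proof}

\begin{Lemma}\label{lem:h}
Under the hypotheses of Theorem \ref{thm:main}, there is $h\in\End^2(\E_i\E_i)$ with $T_{ii}h+hT_{ii}=1$.
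\end{Lemma}
\begin{proof}
The isomorphism between the two copies of $M$ in $[2]M$ is an endomorphism of degree $-2$ which admits such a homotopy. This settles the case of a single vertex.

Otherwise let $j$ be adjacent to $i$, and consider $\E_i^2\one_\lam\neq0$. If $\lam_j\ge1$, then $\E_j$ attaches faithfully on the right; if not, it attaches faithfully on the left. Assume the former. By Lemma \ref{lem:split}, $\End^{-2}(\E_i^2\E_j)$ is one-dimensional. So $T_{ii}I$ admits a homotopy on $\E_i^2\E_j$. Compose with $\F_j$ and restrict to a summand $\one_\lam$ of $\E_j\F_j\one_\lam$.
\end{proof}

In particular $T_{ii}$ is nonzero on every nonzero word containing $\E_i\E_i$.

\begin{Proposition}\label{prop:serre}
If $i,j$ are adjacent, there are $\sigma,\sigma'\in\kk^\times$ such that $\sigma T_{iji}$ and $-\sigma'T'_{iji}$ are the projections onto $M'$ and $M$. Thus
\begin{equation}\label{eq:serre}
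\sigma T_{iji}-\sigma'T'_{iji}=1.
\end{equation}
\end{Proposition}
\begin{proof}
By the mirror it is enough to treat $T'_{iji}$, and we may assume $M\neq0$. On $\E_i^2\E_j$ we have $T_1=\iota\pi$, where $\iota$ includes one copy of $M$ and $\pi$ projects onto the other. So $T'_{iji}=(T_2\iota)(\pi T_2)$. The two factors lie in the one-dimensional spaces $\Hom^0(M,M\oplus M')$ and $\Hom^0(M\oplus M',M)$. It remains to see that they are nonzero.

The mate of $T_2T_1$ is the composite $\E_i\E_j\F_i\cong\E_i\F_i\E_j\to\F_i\E_i\E_j$. The last map is a split injection or a split surjection. Its source and target are nonzero by adjunction, since $\F_i\E_j$ and $\E_i\E_j$ are nonzero. So $T_2\iota\neq0$, and $\pi T_2\neq0$ by the flip.
\end{proof}

\subsection{Matching}

Let $A,A'$ be words in the $\E_i$ with $i\ne k$. The maps $v$ identify $A\one_\lam\F_k$ with $\F_kA\one_{\lam+\al_k}$. We say that maps $f,f'\colon A\to A'$ at $\lam$ and $\lam+\al_k$ \emph{match along $k$} if $fI$ is identified with $If'$. By adjunction this means that they pass through a crossing with a strand $\E_k$. Thus (R2) says that dots match, and $T_{kij}=T'_{kij}$ says that the $T_{ij}$ match. Since $u$ is a multiple of $v^{-1}$, endomorphisms match if and only if they are identified by the maps $u$.

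For the empty word we say that $\gamma\in B_\lam$ \emph{slides} to $\gamma'\in B_{\lam+\al_k}$. This means that they act equally on $\E_k\one_\lam$. If the elements in all regions of a word slide, then the resulting endomorphisms match.

If $A$ has at most one factor adjacent to $k$, then $\F_k$ attaches faithfully to $A\one_\lam$ (when $\lam_k\le-1$) or to $A\one_{\lam+\al_k}$ (when $\lam_k\ge0$). We call this the \emph{leaf rule}.

\begin{Lemma}\label{lem:braid}
For $k\neq i$, $T_{ii}$ matches a nonzero multiple of $T_{ii}$ along $k$. On a cube with colours $k,i,j$, the maps $T_{kij}$ and $T'_{kij}$ are nonzero multiples of each other.
\end{Lemma}
\begin{proof}
By Lemma \ref{lem:dim}, the maps $T_{ij}I$ on $\E_i\E_j\F_k$ and $IT_{ij}$ on $\F_k\E_i\E_j$ lie in a space of dimension at most one. For $i=j$ they vanish together, by Lemma \ref{lem:h}.

For a cube we may assume, by the mirror, that $k$ is not adjacent to some $l\in\{i,j\}$. Let $l'$ be the other colour. On a square of colours $i,j$, either the top weight pairs positively with $\al_l$ or the bottom weight pairs negatively. By \eqref{eq:fork} or its mirror, the identity of $\E_{l'}$ on one side of the square factors through $T_{ij}$ with $\F_l$ attached. Now $\F_l\F_k\cong\F_k\F_l$. So if $T_{ij}$ vanished after attaching $\F_k$, then $\E_{l'}\F_k$ would vanish on a face of the cube. This contradicts Lemma \ref{lem:nonzero}.
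\end{proof}

\section{Step \#2 -- One colour}

Fix $i$ and drop it from the notation. For interior $\lam$ and $\gamma\in B_\lam$, define $\ell(\gamma)\in\kk$ by $T\gamma T=\ell(\gamma)T$ on $\E\one_\lam\E$. If $\gamma$ slides along either $i$-edge at $\lam$, then $\ell(\gamma)=0$.

Suppose $\gamma$ slides along an edge of colour $k\neq i$ whose ends are both $i$-interior. Lemmas \ref{lem:nonzero} and \ref{lem:braid} give the following.
\begin{itemize}
\item[$(*)$] $\ell(\gamma)$ vanishes at both ends or at neither. In the second case, the two maps $T$ match once they are scaled so that $\ell(\gamma)=1$.
\end{itemize}

\begin{Lemma}\label{lem:slide}
Let $\lam,\lam+\al\in P$ and $r=\lam_i\ge-1$.
\begin{enumerate}
\item[(a)] The subspace $B_{\lam+\al}\subset\End^2(\E\one_\lam)$ is everything if $\lam$ is not interior. Otherwise it is a hyperplane, the kernel of $f\mapsto T(fI)T$.
\item[(b)] If $r\ge0$ and $f\in\End^2(\E\one_\lam)$, then $\tr(f^{r+1})\neq0$ if and only if $f\notin B_{\lam+\al}$.
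\end{enumerate}
Moreover, at any interior weight and for $\theta\in Y_\kk$, we have $\ell(\theta)\neq0$ if and only if $\la\theta,\al\ra\neq0$.
\end{Lemma}
\begin{proof}
The inclusion comes from faithfulness, and Lemma \ref{lem:count}(a) bounds its codimension. Let $r\ge0$ and choose $\theta\in Y_\kk$ with $\la\theta,\al\ra\neq0$. By \eqref{eq:trace} and \eqref{eq:theta}, $T\theta^{r+1}T\neq0$. If $T\theta T$ were zero, then $\theta T=T(h\theta T)$, and so $T\theta^{e}T=0$ for all $e$. Hence $\ell(\theta)\neq0$, which proves (a).

Now write $f=c\theta+\gamma$ with $\gamma\in B_{\lam+\al}$. For degree reasons $\tr(f^{r+1})=c^{r+1}\tr(\theta^{r+1})$. This gives (b), and with \eqref{eq:theta} the last claim for $r\ge0$. The mirror gives the last claim for $r\le0$, and hence (a) for $r=-1$.
\end{proof}

So $\gamma\in B_\lam$ slides to $\lam+\al$, uniquely, unless $\lam$ is interior and $\ell(\gamma)\neq0$.

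Let $\lam$ be interior. We call $(\gamma,\theta,\rho)\in B_{\lam+\al}\times B_\lam\times B_{\lam-\al}$ \emph{balanced} if
\begin{equation}\label{eq:bal}
T\theta+\theta T-T(\gamma+\rho)=1\quad\text{on }\E\one_\lam\E.
\end{equation}
This forces $\ell(\theta)=1$. It is relation (R1) for $x_1=\theta-\gamma$ and $x_2=\rho-\theta$. If $\lam-\al$ is also interior, we write $w=T_1T_2T_1$ and $w'=T_2T_1T_2$ on $\E\one_\lam\E\one_{\lam-\al}\E$.

\begin{Lemma}\label{lem:bal}
Let $\lam$ be interior and $r=\lam_i$.
\begin{enumerate}
\item[(a)] If $\lam-\al$ is interior and $(\gamma,\theta,\rho)$ is balanced, then $w'=\ell(\rho)w$.
\item[(b)] If $\lam-\al$ is interior, then $w$ and $w'$ are nonzero multiples of each other, and the two-sided ideal they generate in $\End^*(\E^3)$ contains $1$.
\item[(c)] Let $r\ge0$ and $\ell(\theta)=1$. If $\lam-\al$ is interior, assume also $\ell(\rho)=1$ and $w=w'$. Then a unique $\gamma$ makes $(\gamma,\theta,\rho)$ balanced.
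\end{enumerate}
\end{Lemma}
\begin{proof}
Any $z\in\End^{-6}(\E^3)$ is killed on both sides by $T_1$ and $T_2$, for degree reasons. So $z=zhT_a=T_ahz$ for $a=1,2$, and therefore $T_1\theta z=\ell(\theta)z$ and $z\rho T_2=\ell(\rho)z$. Multiplying \eqref{eq:bal} by $T_1T_2$ on the left and $T_2$ on the right now gives (a).

Let $r\ge0$ and $\ell(\theta)=1$, with $\ell(\rho)\neq0$ if $\lam-\al$ is interior. We claim that $\End^0(\E\one_\lam\E)$ is the direct sum of $TB_{\lam+\al}$, $\kk T\theta$, $\kk\theta T$ and, if $\lam-\al$ is interior, $\kk T\rho$. By Lemma \ref{lem:count}(b) it is enough to prove independence. Multiplying a relation by $T$ on either side shows that $T\theta$ and $\theta T$ do not occur in it. If $T\rho=T\gamma$ and $\lam-\al$ is interior, take $z\neq0$ by Lemma \ref{lem:count}(c). Then $z\rho T_2=z\gamma T_2=0$, which is false. Finally $T\gamma=0$ implies $\gamma=0$, by Lemma \ref{lem:h} and faithfulness.

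Expand $1$ in this direct sum and multiply by $T$ on either side. This shows that $(\gamma,\theta,c\rho)$ is balanced for some $\gamma$ and $c$. If $\lam-\al$ is not interior, the same argument gives $T\rho\in TB_{\lam+\al}$, so we can take $c=1$.

For (b) we may assume $r\ge1$, by the mirror. Multiply the relation by $\rho^{r-1}$ and take the trace. Since $\tr(T\rho^{r-1})$ has degree $-2$, we get $-c\tr(T\rho^r)=\tr(\rho^{r-1})$. This is nonzero, by Lemma \ref{lem:slide}(b) if $r\ge2$ and by (iii) if $r=1$. So $c\neq0$, and after rescaling we may assume $c=\ell(\rho)=1$. Then $w'=w$ by (a).

Now work modulo the ideal generated by $w$. Multiplying \eqref{eq:bal} by $T_1T_2$ on the left, and separately by $T_2T_1$ on the right, gives $T_1T_2\equiv T_1\theta T_2T_1\equiv T_2T_1$. Multiplying it by $T_2$ on both sides gives $0\equiv T_2T_1\rho T_2\equiv T_1T_2$. Multiplying it by $T_2$ on the left then gives $T_2\equiv0$. So $1\equiv0$ by Lemma \ref{lem:h}. This proves (b). In (c), parts (a) and (b) force $c=1$.
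\end{proof}

\section{Step \#3 -- The first dot}

A \emph{dot of colour $i$} is a family $x\in\End^2(\E_i\one_\lam)$ which matches along all $k\neq i$ and satisfies (R1) for some scaling of the $T_{ii}$. In this step and the next we are in case (b) of Proposition \ref{prop:support}. We write $\ell_k$ for the functional $\ell$ of colour $k$. Note that $\lam$ is $k$-interior exactly when $0<l_k,l_{k+1}<m$.

Let $P_c\subset P$ be the slice $l_1=c$. A family $\gamma_\lam\in B_\lam$ on $P_c$ is \emph{flat} if it slides along all edges of $P_c$. A \emph{centre} of $P_c$ is a weight $\nu$ whose entries $l_2,\dots,l_n$ are monotone and differ by at most one.

Fix a centre and write $\lam=\nu+\sum_{k\ge2}a_k\al_k$. A \emph{step} from $\lam$ is an edge which lowers $\sum|a_k|$. Its \emph{sign} is that of $a_k$, where $k$ is its colour. It is \emph{good} if $a_k\lam_k>0$, in which case it attaches faithfully at $\lam$. We need three facts.
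\begin{enumerate}
\item If some $a_k$ has sign $\epsilon$, there is a good step of sign $\epsilon$. Indeed, let $\beta$ be the sum of the terms $a_k\al_k$ of that sign. Since $\nu$ is shortest in its slice, $\la\lam,\beta\ra\ge\la\nu,\beta\ra+\la\beta,\beta\ra>0$.
\item A step moves $l_2$, if at all, towards its value at $\nu$. If $a_k=0$, the same is true of $l_k$ and $l_{k+1}$.
\item If $a_k=0$ and $\lam$ is $k$-interior, then so is $\nu$. Otherwise, by monotonicity, one of the lists $l_2,\dots,l_k$ and $l_{k+1},\dots,l_n$ would be constantly $0$ or constantly $m$ at $\nu$, and hence at $\lam$.
\end{enumerate}

\begin{Lemma}\label{lem:flat}
Let $\gamma\in B_\nu$ satisfy $\ell_k(\gamma)=0$ for all $k\ge2$ such that $\nu$ is $k$-interior. Then $\gamma$ extends uniquely to a flat family on $P_c$.
\end{Lemma}
\begin{proof}
We use induction on $\sum|a_k|$. Choose a good step from $\lam$ to $\lam'$, of colour $k$ and sign $\epsilon$. Suppose $\lam'$ is $k$-interior. If $|a_k|\ge2$, then $\gamma$ already slides along the other $k$-edge at $\lam'$. If $|a_k|=1$, then by (1)--(3) a chain of $k$-interior weights joins $\lam'$ to $\nu$, and $(*)$ applies. In both cases $\ell_k(\gamma_{\lam'})=0$. By Lemma \ref{lem:slide}, $\gamma_{\lam'}$ slides to a unique $\gamma_\lam$.

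Consider another step from $\lam$ to $\lam''$, of colour $j$. Let $\phi$ be the difference of $\gamma_\lam$ and $\gamma_{\lam''}$ on this edge. If the step has sign $\epsilon$, attach the $k$-edge at $\lam$. If it has sign $-\epsilon$, let $k$ instead be the colour of a good step of sign $\epsilon$ from $\lam''$, and attach that edge at $\lam''$. In the latter case $k$ is also good at $\lam$, so $\gamma$ slides along the $k$-step from $\lam$ by the former case.

Either way the attachment is faithful, and it produces a word with one $\E$ and one $\F$. By (iv) this word is isomorphic to the other path around a square. Since $\gamma$ slides along the other three sides of that square, $\phi=0$.
\end{proof}

\begin{Proposition}\label{prop:first}
There is a dot of colour $1$.
\end{Proposition}
\begin{proof}
We construct $\theta_\lam\in B_\lam$, flat on each slice, such that $(\theta_{\lam+\al_1},\theta_\lam,\theta_{\lam-\al_1})$ is balanced at every $1$-interior $\lam$. Then $x=\theta_\lam-\theta_{\lam+\al_1}$ on $\E_1\one_\lam$ is a dot.

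Call $\theta$ \emph{ready} on two consecutive slices if it is flat on them, if $\ell_1(\theta)\neq0$ at their $1$-interior weights, and if $w=w'$ between them when $T_{11}$ is scaled so that $\ell_1(\theta)=1$. We use repeatedly that the weights of a slice with $l_2$ in a given interval are connected by edges.

\emph{The two middle slices.} Choose $a$ with $na\le N\le n(a+1)$, and let $c=a$ or $a+1$. If $P_c$ has no $1$-interior weight, put $\theta=0$ on it. Otherwise one of its centres is $1$-interior. Since $n\neq0$ in $\kk$, there is $\theta\in Y_\kk$ with $\la\theta,\al_k\ra=\delta_{1k}$. By Lemmas \ref{lem:slide} and \ref{lem:flat} it extends from that centre to a flat family. By $(*)$, $\ell_1(\theta)\neq0$ at all $1$-interior weights, and the rescaled maps $T_{11}$ match. By Lemmas \ref{lem:nonzero} and \ref{lem:bal}(b), the ratio $w'/w$ is then constant between the two slices. Multiplying $\theta$ on one slice by a scalar makes it ready.

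\emph{The other slices.} By the mirror it is enough to go upwards. Suppose $\theta$ is ready on $P_{c-1}$ and $P_c$, where $c\ge a+1$. Let $\Omega$ be the set of $\lam\in P_{c+1}$ with $\lam_1\ge2$, that is, $l_2\le c-1$. Since $N\le nc$, the centre $\nu$ of $P_{c+1}$ with increasing entries lies in $\Omega$.

For $\lam\in\Omega$, Lemma \ref{lem:bal}(c) gives $\gamma_\lam$ such that \eqref{eq:bal} holds on $\one_\lam\E_1\E_1$. If $k\ge2$ and $\lam-\al_k\in P$, then $\lam-\al_k\in\Omega$. Let $\phi$ be the difference of $\gamma_\lam$ and $\gamma_{\lam-\al_k}$ on $\F_k\one_\lam$. Subtracting the two relations on $\F_k\one_\lam\E_1\E_1$ gives $\phi T=0$. So $\phi=0$, by Lemma \ref{lem:h} and faithfulness. Thus $\gamma$ slides along these edges, and $\gamma_\nu$ satisfies the hypothesis of Lemma \ref{lem:flat}. Let $\theta$ be its flat extension. It equals $\gamma$ on $\Omega$, since steps do not leave $\Omega$.

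If $\lam\in P_{c+1}$ is not in $\Omega$, then $a_2>0$, so there is a good step from $\lam$ to some $\lam-\al_k$. The errors in \eqref{eq:bal} on $\one_\lam\E_1\E_1$ and $\one_{\lam-\al_k}\E_1\E_1$ match, and $\F_k$ attaches faithfully at $\lam$. By induction on $\sum|a_k|$, the relation holds everywhere.

It remains to see that $\theta$ is ready on $P_c$ and $P_{c+1}$. Suppose $P_{c+1}$ has a $1$-interior weight. Then $2\le c+1\le m-1$ and $\nu\in\Omega$, so there is such a weight $\lam$ with $l_2\le m-2$. For this weight $\lam-\al_1$ is interior too. Lemma \ref{lem:bal}(b) and the mirror of Lemma \ref{lem:bal}(a) give $\ell_1(\theta_\lam)\neq0$, and $(*)$ spreads this over the slice. The same two statements give $w=w'$.
\end{proof}

\section{Step \#4 -- From one dot to the next}

Let $x$ be a dot of colour $i$. Since $Tx_1T=T$ and $x$ matches, Lemma \ref{lem:braid} shows that the maps $T_{ii}$ match. This is (R4) for the words $kii$ and $iik$. If $k$ is not adjacent to $i$, composing with $T_{ik}$ gives (R4) for $iki$. For $iii$, put $z=T_{iii}-T'_{iii}$. Relation (R1) gives $x_1z=zx_3$, and $T_1z=0$ for degree reasons. So $z=(T_1x_1-x_2T_1)z=0$.

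\subsection{Bubbles}

Let $r=\lam_i\ge0$. If $r\ge1$, rescale the trace at $\lam$ so that $\tr(x^{r-1})=1$; this is possible by Lemma \ref{lem:slide}. If $r=0$ and $\lam$ is interior, rescale it so that $\tr T=-1$; we check below that $\tr T\neq0$. Since $x_1^rT-Tx_2^r=\sum x_1^ax_2^{r-1-a}$, in both cases we have
\begin{equation}\label{eq:curl}
\tr(Tx_2^r)=-1\quad\text{at interior weights.}
\end{equation}
Put $b_\lam=\tr(x^r)\in B_\lam$.

The mirror preserves (R1) if we change the sign of $T_{ii}$. For $r\le0$ it gives a left trace $\tr'$, and we put $b_\lam=-\tr'(x^{-r})$. Both definitions give $0$ if $r=0$ and $\lam$ is not interior.

\begin{Lemma}\label{lem:bubble}
The two definitions agree when $r=0$. The family $b$ slides along every colour $k\neq i$ not adjacent to $i$.
\end{Lemma}
\begin{proof}
Let $r=0$ with $\lam$ interior, and let $\cu',\cp'$ be the adjunction maps for $\F_i\E_i\one_\lam$. By the definition of $v$, before any rescaling,
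$$v\circ\cu=\tr(T)\,\cu',\qquad\cp'\circ v=\tr'(T)\,\cp.$$
Both scalars are nonzero because $v$ is invertible. Evaluating $\cp'\circ v\circ\cu$ in two ways gives $\tr(1)/\tr(T)=\tr'(1)/\tr'(T)$. After rescaling, $\tr T=-1$ and $\tr'T=1$, so the definitions agree.

For the second claim assume $r\ge0$, and apply \eqref{eq:trace} with $j=k$ and $\phi=x^r$. We need $\kappa=1$. If $r\ge1$, take $\phi=x^{r-1}$. If $r=0$, both ends of the edge are interior or neither is, by (viii). In the first case take $\phi=T_{ii}$ and use (R4) for $iki$.
\end{proof}

\subsection{The quadratic relation}

Let $j$ be adjacent to $i$, and define $y=b_{\nu+\al_j}-b_\nu$ on $\E_j\one_\nu$.

\begin{Proposition}\label{prop:quad}
The crossings $T_{ji}$ can be rescaled so that $T_{iji}-T'_{iji}=1$. For any such scaling, $Q_{ij}=x+y$ and $Q_{ji}=x+y$. On each square at least one of $Q_{ij},Q_{ji}$ is nonzero.
\end{Proposition}
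\begin{proof}
Fix an edge $\E_j\one_\nu$, and let $G=\E_i\E_j\one_\nu\E_i$. We first show that, for a suitable choice of the scalars in \eqref{eq:serre},
\begin{equation}\label{eq:both}
\sigma Q_{ij}=x+y\ \text{ on }\E_i\E_j\one_\nu,\qquad\sigma'Q_{ji}=x+y\ \text{ on }\E_j\one_\nu\E_i.
\end{equation}
By the mirror assume $r=\nu_i\ge1$. Suppose the square below the edge, with vertices $\nu-\al_i$ and $\nu+\al_j-\al_i$, lies in $P$, and let $\kappa$ be its scalar in \eqref{eq:trace}. If $G\neq0$, multiply \eqref{eq:serre} by $x_3^{r-1}$ and take the trace. The first term vanishes for degree reasons, and \eqref{eq:trace} and \eqref{eq:curl} give $\sigma'\kappa=1$. If $G=0$, then $\sigma'$ is arbitrary and we take $\sigma'=\kappa^{-1}$. If the square does not lie in $P$, then $r=1$, and $Q_{ji}$, $b_{\nu+\al_j}$ and $G$ all vanish.

Put $g=x+y-\sigma'Q_{ji}$. In all cases $\tr(gx^a)=0$ for $0\le a<r$. Indeed, by \eqref{eq:trace} this trace is $b_\nu+y-b_{\nu+\al_j}$ for $a=r-1$ and $1-1$ for $a=r-2$, and it has negative degree for smaller $a$.

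Now multiply \eqref{eq:serre} by $x_1$ on the left, and subtract its product with $x_3$ on the right. By (R1) and (R2) we get $x_1-x_3=\sigma Q_{ij}I-\sigma'IQ_{ji}$. Equivalently,
$$(x+y-\sigma Q_{ij})I=Ig\quad\text{on }G.$$
Multiplying by $x_3^{r-1}$ and taking the trace gives the first half of \eqref{eq:both}. Hence $Ig=0$.

To see that $g=0$, consider its mate $\E_j\E_i\F_i\to\E_j$. The maps $x^a\cu$ with $a<r$ split off $[r]\one_\nu$ from $\E_i\F_i\one_\nu$, because the matrix $\tr(x^{a+a'})$ is triangular. The mate vanishes on this summand. The complement is $\F_i\E_i$, on which the mate restricts to a map $\psi\colon\F_i\E_j\E_i\to\E_j$. We know that $\E_i\psi=0$. The adjoint of $\psi$ factors through $\E_i\psi$, so $\psi=0$. This proves \eqref{eq:both}.

So on a square with bottom weight $\lam$ we have $Q_{ij}=c(x+y)$ and $Q_{ji}=c'(x+y)$, where $c=1/\sigma$ comes from the edge $\E_j\one_\lam$. By the mirror assume $\lam_i\ge0$. Then $\E_j\E_i\one_\lam\E_i\neq0$ by \eqref{eq:EsF}. So $\sigma T_{iji}$ is a nonzero idempotent on $\E_i\E_j\one_\lam\E_i$, and
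$$T_{iji}^2=T_1T_2(Q_{ji}I)T_2T_1=c'T_{iji}.$$
Hence $Q_{ji}\neq0$ and $c'=1/\sigma=c$. Rescaling $T_{ji}$ so that $c=1$ on every square is equivalent to making $T_{iji}-T'_{iji}=1$.
\end{proof}

\begin{Proposition}\label{prop:next}
Let $j=i+1$. If $i>1$, assume that the colour $i-1$ has a dot and that (R3) and (R4) hold for the pair $i-1,i$. Then $y$ is a dot of colour $j$, and (R3) and (R4) hold for the pair $i,j$.
\end{Proposition}
\begin{proof}
\emph{Matching.} The identities $T_{ij}Q_{ij}=Q_{ji}T_{ij}$ and Proposition \ref{prop:quad} show that $y$ matches along $i$. Lemma \ref{lem:bubble} shows that it matches along every colour not adjacent to $i$.

This leaves $k=i-1$. Apply Proposition \ref{prop:quad} to the pair $i,k$. Every $k$-edge has a faithfully attached $\E_i$, so the given dot of colour $k$ is also the difference of the values of $b$ at the ends of the edge. On a square of colours $j,k$, matching of that dot along $j$ and matching of $y$ along $k$ are the same statement: the alternating sum of $b$ over the four vertices vanishes.

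\emph{The nilHecke relation.} Write $T=T_{jj}$ on $\E_j\E_j\one_\nu\neq0$. The sum $y_1+y_2$ involves only the two outer regions, so it commutes with $T$. By the mirror assume $\nu_i\ge1$, so that $\E_i$ attaches faithfully on the right. By Proposition \ref{prop:serre}, $T'_{jij}$ is not nilpotent. Its square is $T_2T_1(y_2+x_3)T_1T_2$, so $Ty_2T\neq0$. Scale $T$, at every weight, so that $Ty_2T=-T$; then $Ty_1T=T$. With this scaling the maps $T_{jj}$ match along $i$, and \eqref{eq:serre} reads $T_{jij}-T'_{jij}=1$.

Compose this identity with $T_2\colon\E_j\E_j\E_i\to\E_j\E_i\E_j$. Using $T_{jji}=T'_{jji}$ and Proposition \ref{prop:quad}, we get
$$T_2=T_2(y_1+x_3)T_1-T_2T_1(y_2+x_3).$$
So $T_2\Phi=0$, where $\Phi=y_1T_1-T_1y_2-1$. Since $T_1\Phi=0$, we have $\Phi=T_1h\Phi$. As in the proof of Proposition \ref{prop:serre}, $T_1=\iota\pi$ with $T_2\iota$ a split injection. Hence $\Phi=0$, and $y_1T-Ty_2=1$ by faithfulness. The other half of (R1) follows because $y_1+y_2$ commutes with $T$.
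\end{proof}

\section{Step \#5 -- The $T_{ijk}$ relation}

In case (b), Propositions \ref{prop:first} and \ref{prop:next} give all the relations except (R4) for three distinct colours. In case (a) the same relations hold with $x=0$, since $\E_i\E_i$, $\E_i\E_j\E_i$ and the crossings of adjacent colours all vanish.

We may still multiply $T_{ij}$ on any square by a scalar and divide $T_{ji}$ by the same scalar. Order $I$, using the natural order in case (b). Let $\Sigma$ be the complex of cubes in $P$. If the eight weights of $T_{ijk}$ do not form a cube, then both $T_{ijk}$ and $T'_{ijk}$ vanish, by (viii). By Lemma \ref{lem:braid}, the ratios $T_{ijk}/T'_{ijk}$ with $i<j<k$ form a cubical 3-cochain on $\Sigma$ with values in $\kk^\times$. Rescaling changes it by an arbitrary coboundary.

\emph{It is a cocycle.} On a 4-cube with colours $i<j<k<l$, the reduced words for the longest permutation form an octagon, up to commutation. Its eight sides are the braid moves on the eight faces \cite{MS}. Going around the octagon multiplies a composite of six crossings by the value of the coboundary. So it is enough to find one nonzero composite. Moving $\E_i$ across the other strands first, or last, gives the mate of $T_{jkl}$ with $\F_i$ attached on one side or the other. One of these two is nonzero, by Lemma \ref{lem:braid} and the leaf rule.

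\emph{Each component of $\Sigma$ is contractible.} Say that $\lam$ climbs to $o$ if a path of upward edges leads from $\lam$ to $o$. Suppose also $\lam+\al_j\in P$. By (viii) we can translate the path by $\al_j$ until its first edge of colour $j$. So $\lam+\al_j$ climbs to $o$ if there is such an edge, and to $o+\al_j$ if not.

It follows that any finite connected set of weights climbs to a common $o$. It also follows that, in the full subcomplex on the weights which climb to $o$, the upward edges at each vertex span a cube. Adding the vertices in order of depth shows that this subcomplex is contractible. Hence so is each component of $\Sigma$.

We can therefore rescale so that $T_{ijk}=T'_{ijk}$ for $i<j<k$.

\emph{Other orders.} The relation for $abc$ says that the maps $u$ of colour $c$ identify the two copies of $T_{ab}$. By Lemma \ref{lem:braid} they identify the two copies of $T_{ba}$ up to a scalar. They identify $Q_{ab}$ and $Q_{ba}$ exactly, by (R2) and (R3). One of these products remains nonzero when $\F_c$ is attached. This is clear if $a,b$ are not adjacent, and otherwise it follows from Proposition \ref{prop:quad} and the leaf rule. So the scalar is $1$, and the relation holds for $bac$. The same argument with $v$ gives $acb$, and these two transpositions generate all orders.

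This proves Theorem \ref{thm:main}. The condition in part (2) is necessary because (R1) splits $\E\E$. \qed

\section{Two counterexamples}\label{sec:false}

We now prove Theorem \ref{thm:false}.

\subsection{A single vertex}

Start with the standard action $\E',\F'$ of $\fsl_2$ by bimodules over the cohomology rings of the Grassmannians of $\mathbb C^4$ \cite{CR,L}. Keep the weights $-4,-2,0$, and reflect them to obtain the positive weights. Thus the rings are
$$R_{\pm4}=\kk,\qquad R_{\pm2}=H^*(\mathbb P^3),\qquad R_0=H^*(\mathrm{Gr}(2,4)).$$
Between nonpositive weights put $\E=\E'$ and $\F=\F'$. Between nonnegative weights put $\E=\F'$ and $\F=\E'$. Let $\al\in Y_\kk$ act by the first Chern class. The axioms hold on the negative side because they hold for the standard action, and on the positive side by reflection. At weight zero, $\E\F$ and $\F\E$ both equal $\E'\F'$. However,
$$\E\E\one_{-2}=\F'\E'\one_{-2}\cong(R_{-2}\otimes_\kk R_{-2})\oplus[2]R_{-2}.$$
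The first summand is indecomposable and occurs only once. So $\E\E\one_{-2}$ is not of the form $[2]M$, and (R1) cannot hold.

There are no nonzero transient maps. Indeed $B_{\pm4}=0$, and the other $B_\lam$ are spanned by $c_1$. At $\lam=\pm2$ we have $Tc_1T\neq0$, as in the standard action. At $\lam=0$ the map $T$ is a cap followed by a cup, and $Tc_1T\neq0$ by (v).

\subsection{Long cycles}

Let $I=\Z/n$ with $n\ge5$, and fix a large integer $m$. For $\lam=\sum v_a\al_a\in Y$ put $l_a=m+v_a-v_{a-1}$. Let $\mathcal U$ be the Kac-Moody 2-category in which $Q_{ij}=\pm(x_1-x_2)$ for adjacent colours, with signs given by an orientation of the cycle. We use three known facts.
\begin{itemize}
\item $\mathcal U$ is generated by dots, crossings and one adjunction. The relations are the quiver Hecke relations and the invertibility of certain maps built from these generators \cite{B}.
\item Its $\Hom$ spaces are spanned by dotted diagrams with no superfluous crossings, multiplied by polynomials in bubbles of positive degree in the rightmost region \cite[section 3.2]{KL} (see \cite{BD} for general parameters). The bubbles of degree two are the multiples of the elements $b_a$ of Step \#4, one for each colour $a$.
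\item It acts on the rings of polynomials in $n$ blocks of $l_a$ variables which are symmetric in each block. Here $\E_a$ moves a variable from block $a+1$ to block $a$, and the dot multiplies by that variable. The bubble $b_a$ acts by $p_a-p_{a+1}$, where $p_a$ is the sum of block $a$. For a path this is \cite[section 6]{KL}. The cyclic case follows, since each relation involves only colours lying in a path (compare \cite{MT}).
\end{itemize}

Let $\mathcal A$ be obtained from $\mathcal U$ by adjoining elements $\theta_a\in\End^2(\one_\lam)$ and imposing
$$\theta_a\E_i-\E_i\theta_a=\delta_{ai}x,\qquad b_a=2\theta_a-\theta_{a-1}-\theta_{a+1},\qquad\one_\lam=0\ \text{ if some }l_a<0.$$
The polynomial action extends to an action $\Phi_m$ of $\mathcal A$. To see this, adjoin a variable $z$ whose left and right actions differ by the dot on $\E_n$ and agree on the other $\E_a$. Then send $\theta_a$ to $z+\sum_{c=1}^a(p_c-\bar p)$, where $\bar p$ is the average of the $p_c$. Using one variable fewer in each block gives another action $\Phi_{m-1}$ of $\mathcal A$. It kills every weight with some $l_a=0$.

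There is a derivation $\partial$ of $\mathcal A$, of degree $-2$, with $\partial x=1$ and $\partial\theta_a=v_a+\frac12$, which kills crossings, cups and caps. On $\mathcal U$ it exists because the relations are invariant under translation of the dots. It kills the second adjunction for degree reasons. It respects the new relations because $\partial b_a=\lam_a$.

Let $\K$ be the idempotent completion of $\ker\partial$. Map $Y_\kk$ to $B_\lam$ by
$$\theta\longmapsto\sum_a\frac{\la\theta,\al_a\ra}{v_a+\frac12}\,\theta_a.$$
The image is killed by $\partial$, since $\sum_a\la\theta,\al_a\ra=0$. On $\E_i$, the actions of this element from the two sides differ by a multiple of $x$, which is nonzero exactly when $\la\theta,\al_i\ra\neq0$. So we may use powers of a suitable $\theta$ in place of powers of $x$ in the decompositions of $\E_i\F_i$ and $\F_i\E_i$. This gives (iii) and (v) in $\K$. Axioms (i), (ii) and (iv) are inherited. The action $\Phi_m$ shows that $P=\{\lam:\text{all }l_a\ge0\}$, which satisfies (vi) and (viii). Axiom (vii) is empty. So $\K$ is a $(\g,\theta)$ action.

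If all $l_a\ge1$, then $B_\lam$ lies in the span of the $\theta_a$, and $T_{aa}\theta_cT_{aa}=\pm\delta_{ac}T_{aa}$. So there are no nonzero transient maps at such weights. Hence $\Phi_{m-1}$ kills all transient maps.

Suppose $\K$ had dots $x'$ and crossings $T'$ satisfying (R1)--(R3) modulo transient maps. Apply $\Phi_{m-1}$ and work near $\lam=0$. Each $T'$ is a multiple of $T$. The multiple is nonzero for equal or nonadjacent colours, by (R1) and (R3). For adjacent colours a zero multiple would give $t_{ji}x'_1+t_{ij}x'_2=0$ on $\E_j\E_i$. Multiplying this by $T'_2$ on both sides, on $\E_j\E_i\E_i$, would give $T'_2=0$. So all the multiples are nonzero.

On $\E_i\one_0$ write $x'=cx+\sum h_a\theta_a$, with the $\theta_a$ on the right. On $\E_i\one_0\E_a$ this becomes $cx_1+h_ax_2+\sum_e h_e\theta_e$. The two dots and the $\theta_e$ are linearly independent, even after multiplication by the crossing. Comparing coefficients, (R2) forces $h_a=0$ for $a\neq i$, and (R1) forces $h_i=0$ and $c\neq0$. Then $\partial x'=c\neq0$, so $x'$ does not belong to $\K$. This contradiction proves Theorem \ref{thm:false}. \qed

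\appendix

\section{Spaces of morphisms}

We assume case (a) or (b) of Proposition \ref{prop:support}, and the colours of each word below span a union of paths. Put $\la A,A'\ra=\sum_dq^d\dim\Hom^d(A,A')$. For words $A\E_i$ and $A'$ in the $\E$'s, from $\lam$ to $\mu$, adjunction gives
\begin{equation}\label{eq:rot}
\la A\E_i,A'\ra=q^{\lam_i+1}\la A,A'\F_i\ra,\qquad\la A,\F_iA'\ra=q^{\mu_i+1}\la\E_iA,A'\ra.
\end{equation}
In the Grothendieck group, $A'\F_i-\F_iA'$ is a combination of shorter words.

\begin{Lemma}\label{lem:K0}
If $i\neq j$ are not adjacent, then $\E_i\E_j\cong\E_j\E_i$. If they are adjacent, then $[2]\E_i\E_j\E_i\cong\E_i^2\E_j\oplus\E_j\E_i^2$.
\end{Lemma}
\begin{proof}
Repeated use of \eqref{eq:rot} eventually leaves $P$. So by induction on length, every $\la A,A'\ra$ is bounded below in degree. Hence no nonzero summand of a word is isomorphic to its own shift, and it is enough to prove the identities over $\mathbb Q(q)$.

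The difference $S$ of the two sides commutes with $\F_i$, by (iii) and (iv). It raises the $i$-weight. The Grothendieck group is a sum of finite dimensional $U_q(\fsl_2)$-modules for the colour $i$. If $\xi$ is a highest weight vector of weight $r$, then $\F_i^{r+1}S\xi=0$ and $S\xi$ has weight greater than $r$. So $S\xi=0$, and hence $S=0$.
\end{proof}

\begin{Lemma}\label{lem:dim}
Let $A=\E_{i_1}\cdots\E_{i_s}$ with $s\le3$, with equal colours consecutive, and let $A'$ be the reversed word. Then $\Hom^d(A,A')$ is zero for $d<-\sum_{a<b}\la\al_{i_a},\al_{i_b}\ra$, and has dimension at most one in that degree. For $i\neq j$, the same holds for $\End^d(\E_i\E_j)$ with the bound $d=0$.
\end{Lemma}
\begin{proof}
Put $D_k^s=\E_k^s\F_k^s$ and $U_k^s=\F_k^s\E_k^s$. Let $W$ be a product of such factors, of distinct colours, at a weight $\mu$. Let $e(W)$ be the sum of $s(1-\mu_k)$ over its factors $D_k^s$ and $s(1+\mu_k)$ over its factors $U_k^s$. Call $W$ \emph{tight} if $\la\one_\mu,W\ra$ has no terms below $q^{e(W)}$ and the coefficient of $q^{e(W)}$ is at most one.

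Let $A$ go from $\lam$ to $\mu=\lam+\beta$, where $\beta=\sum s_k\al_k$. By adjunction and (iv), the first claim is equivalent to the tightness of $\prod D_k^{s_k}$ at $\mu$, and also to that of $\prod U_k^{s_k}$ at $\lam$. The second is equivalent to the tightness of $U_iD_j$, or of $D_jU_i$, at the middle weight of $\E_i\E_j$. We prove the claims in order of length, taking the second after the first for length two.

\emph{The first claim.} Since $\la\beta,\beta\ra>0$, by the mirror we may assume $\la\mu,\beta\ra>0$. By descending induction along the finite string through $\mu$ in direction $\beta$, the product $\prod U_k^{s_k}$ is tight at $\mu$. Its exponent exceeds $e=e(\prod D_k^{s_k})$ by $2\la\mu,\beta\ra$.

Expand each factor $D_k^{s_k}$ with $\mu_k>0$ by \eqref{eq:EsFs}. The term with all $t_k=0$ is a summand of $\prod U_k^{s_k}$, so it contributes only above degree $e$. The other terms are shorter, and hence tight. The one with indices $t_k$ contributes in degrees at least
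$$e+2\sum_{\mu_k>0}(s_k-t_k)(\mu_k-t_k).$$
Only the term $t_k=\min(s_k,\mu_k)$ can reach degree $e$, and it contributes at most one there.

\emph{The second claim.} By Lemma \ref{lem:K0} we may assume that $i,j$ are adjacent. Let $\mu$ be the middle weight, and put $a=\mu_i$ and $b=-\mu_j$. If $a\le0$, then $U_iD_j=D_iD_j+[-a]D_j$ is tight by the first claim. The case $b\le0$ is similar. Otherwise, by the mirror, assume $a\ge b\ge1$ and use induction on $b$. At the weight $\mu+\al_i$, axioms (iii) and (iv) give
$$\E_i\E_j\F_j\F_i=\F_j\F_i\E_i\E_j+[a+1]D_j-[b]U_i+[a-b+1]\one.$$
The space $\End^0(\E_i\E_j)$ corresponds to maps of degree $b-a$ from $\one$ to the left side. The four terms on the right contribute in degrees at least $a-b+2$ (by induction), $b-a+2$, $a-b+4$ and $b-a$ respectively. The last contributes at most one in degree $b-a$.
\end{proof}

\begin{Lemma}\label{lem:count}
Let $r=\lam_i$ and $\al=\al_i$. Let $\epsilon(\lam)$ be $1$ if $\lam$ is $i$-interior and $0$ otherwise.
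\begin{enumerate}
\item[(a)] If $r\ge-1$, then $\dim\End^2(\E_i\one_\lam)\le\dim B_{\lam+\al}+\epsilon(\lam)$.
\item[(b)] If $r\ge0$ and $\lam$ is interior, then $\dim\End^0(\E_i\one_\lam\E_i)\le\dim B_{\lam+\al}+2+\epsilon(\lam-\al)$.
\item[(c)] If $\E_i^3\neq0$, then $\End^{-6}(\E_i^3)\neq0$.
\item[(d)] If $i,j$ are adjacent, then $\E_i\E_j\E_i$ has no endomorphisms of negative degree. Moreover $\dim\End^0(\E_i\E_j\E_i)\le2$, and it is at most $1$ if $\E_i^2\E_j$ or $\E_j\E_i^2$ vanishes.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $f_s(r)=\la\E_i^s\one_\lam,\E_i^s\one_\lam\ra$, as $\lam$ runs along an $i$-string. By \eqref{eq:rot} and \eqref{eq:EsF},
$$f_s(r)=q^{r+1}[s][r+s+1]\,f_{s-1}(r+2)+q^{2r+2s+2}f_s(r+2).$$
For (a), take the coefficient of $q^2$ in $f_1(r)$, using Lemma \ref{lem:dim}. For (b), take the constant term of $f_2(r-2)$ and use (a). In both cases the terms beyond those stated vanish unless the relevant weight is interior, because strings are symmetric. For (c), by the mirror we may start from a weight with $r\ge-3$. The first term then shows that $f_1$, $f_2$ and $f_3$ along the word have nonzero coefficients in degrees $0$, $-2$ and $-6$.

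For (d), by the mirror we may assume that the top weight $\mu$ of $\E_i\E_j\E_i$ has $\mu_i\ge2$. At $\mu$ we have
$$\E_i\E_j\E_i\F_i\F_j\F_i\cong D_iD_jD_i\oplus[\mu_i-1]\,\E_i\E_j\F_j\F_i.$$
By adjunction $\la\one,D_iD_jD_i\ra=\la\one,D_jD_iD_i\ra$. By (iii), $D_iD_i$ is a summand of $D_i^2=\E_i^2\F_i^2$. So, coefficient by coefficient,
$$\la\E_i\E_j\E_i,\E_i\E_j\E_i\ra\le\la\E_i^2\E_j,\E_j\E_i^2\ra+(1+q^2+\dots+q^{2\mu_i-4})\la\E_i\E_j,\E_i\E_j\ra.$$
Now apply Lemma \ref{lem:dim}.
\end{proof}

\end{document}
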